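# An exact bracketing condition for Donsker's theorem for stationary sequences, with applications to weighted empirical processes and V-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for U- and V-statistics of dependent data can be reduced to a Donsker theorem for a (weighted) empirical process. Such theorems are usually proved separately for each concept of dependence. We give a single criterion for stationary ergodic sequences. Let $H(s)$ be the $L^2$ bracketing entropy of a class of functions. Let $L(s)$ be the time after which conditional expectations given the past are within $s$ of their means, uniformly over the endpoints of the brackets and their truncated differences. We show that the class is Donsker if $\int_0^1\sqrt{H(s)L(s)}\,ds<\infty$. The case $L\equiv1$ contains Ossiander's theorem, and the case $H\equiv1$ contains the Maxwell–Woodroofe theorem. The condition is exact: for any two monotone functions with divergent integral there is a counterexample. We also obtain finite-sample bounds, which give the worst-case rate beyond the Donsker regime. As applications, we treat weighted empirical processes and V-statistics of sequences that need not be mixing.

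## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence with marginal law $P$, and let $P_n$ be the empirical measure of $X_1,\dots,X_n$. The empirical process indexed by a class $\mathcal F$ of measurable functions is
$$
Z_n(f):=\frac{S_n(f)}{\sqrt n},\qquad S_n(f):=\sum_{i=1}^n\big(f(X_i)-Pf\big),\qquad f\in\mathcal F .
$$
The class is called Donsker if $Z_n$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight Gaussian process. This property yields the limit law of many plug-in estimators. A standard case is the V-statistic $U(P_n)$, where
$$
U(Q):=\iint g(x,y)\,dQ(x)\,dQ(y).
$$
Beutner and Zähle [2] showed that, for a large family of unbounded kernels $g$, its limit law follows from weak convergence of the empirical distribution function in a weighted sup-norm, whatever the dependence in the data. What remains is to decide when that convergence holds.

For independent data, Ossiander [14] proved that $\mathcal F$ is Donsker if its $L^2(P)$ bracketing entropy $H$ satisfies $\int_0^1\sqrt{H(s)}\,ds<\infty$. For a single function $f\in L^2(P)$ of an ergodic sequence, Maxwell and Woodroofe [13] (see also [15]) proved the central limit theorem (CLT) under
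$$
\sum_{n\ge1}n^{-3/2}\,\|\mathbb E_0S_n(f)\|_2<\infty , \tag{1}
$$
where $\mathbb E_j$ denotes conditional expectation given $\sigma(X_i:i\le j)$. Condition (1) requires no mixing, and it involves only one future observation at a time.

Results that allow both dependence and a large class assume more structure. Bracketing CLTs are available for $\beta$-mixing sequences [11], for geometrically $\alpha$-mixing sequences [7], for martingale differences whose conditional variances are controlled uniformly [1], and for Bernoulli shifts with Hölder continuous one-step conditional moments [16]. Rates beyond the Donsker regime are given in [5] under mixing conditions. For the empirical distribution function, the weighted theorems used in [2] are those of [3, 18, 20]. Without weights, Rio [17] treated $\alpha$-mixing coefficients of order $n^{-1-\varepsilon}$, and Dedecker [6] obtained the same rate for a $\beta$-type coefficient based on pairs of future observations. Cuny [4] extended (1) to Banach spaces such as $L^p$ with $p<\infty$, which leaves out the sup-norm.

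We prove a common extension of the theorems of Ossiander and of Maxwell and Woodroofe. From the quantities appearing in (1), taken uniformly over suitable test functions, we define the memory $L(s)$ of the sequence at accuracy $s$. The class is then Donsker whenever
$$
\int_0^1\sqrt{H(s)\,L(s)}\;ds<\infty , \tag{2}
$$
and no weaker condition on the sizes of $H$ and $L$ suffices.

The proof chains in time and in space simultaneously. In time we use a variant of the dyadic martingale decompositions of [15, 21]. In space we use Ossiander's adaptive truncation, rearranged so that every link is a simple Lipschitz function of the difference of two bracket endpoints. The conditional variances of the links are then controlled by the same coefficients as their conditional means. For this reason no joint laws of future observations are needed.

Section 2 contains the main theorem and its consequence for V-statistics. Section 3 gives examples, among them the weighted empirical process. The upper bounds are proved in Section 4 and the lower bounds in Section 5. Two martingale inequalities are recalled in the Appendix.

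## 2. Main result

We write $\|\cdot\|_2$ for the norms of both $L^2(P)$ and $L^2(\mathbb P)$, and $\mathbb E^*$ for outer expectation. We put $x_+:=x\vee0$ and $T_a(x):=(-a)\vee(x\wedge a)$. The letters $c,C$ denote positive constants, which are universal outside Section 3.

Let $\mathcal B$ be a countable class of measurable functions, from which the endpoints of brackets are taken. For $s>0$, let $N(s)$ be the smallest number of brackets $[l,u]=\{f:l\le f\le u\}$ with $l,u\in\mathcal B$ and $\|u-l\|_2\le s$ needed to cover $\mathcal F$. Dependence is tested on the class
$$
\mathcal B^*:=\mathcal B\cup\{(u-u'-t)_+:\ u,u'\in\mathcal B,\ t\in\mathbb Q,\ t\ge0\}.
$$
For $k\ge0$, put
$$
\xi_k:=\sup_{h\in\mathcal B^*}\Big|\,2^{-k}\sum_{i=2^k+1}^{2^{k+1}}\mathbb E_0h(X_i)-Ph\,\Big|,\qquad r_k:=\|\xi_k\|_2 .
$$
The *entropy* and the *memory* at accuracy $s$ are
$$
H(s):=1+\log N(s),\qquad L(s):=\min\{2^k:\ k\ge0,\ r_k\le s\}.
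$$

**Assumption 2.1.**

(a) $(X_i)$ is strictly stationary and ergodic.

(b) There is a real-valued function $\Phi\in L^2(P)$ with $|u|\le\Phi$ for all $u\in\mathcal B$.

(c) $H(s)$ and $L(s)$ are finite for all $s>0$.

**Remark 2.2.** (a) The sequence $(r_k)$ is nonincreasing. To see this, split the average defining $\xi_{k+1}$ into halves, and condition these first on the past at times $2^k$ and $2^{k+1}$, respectively. Hence $s<r_k$ if and only if $L(s)>2^k$, and
$$
\sqrt{L(s)}\le1+\sum_{k\ge0}2^{k/2}\mathbf 1\{s<r_k\}\le3\sqrt{L(s)} . \tag{3}
$$

(b) We have $r_k\le\sup_{i>2^k}\big\|\sup_{h\in\mathcal B^*}|\mathbb E_0h(X_i)-Ph|\big\|_2$. By Jensen's inequality, this bound remains valid if $\mathbb E_0$ is taken with respect to a larger $\sigma$-algebra.

(c) For independent data, $L\equiv1$ for every choice of $\mathcal B$. Then (2) is Ossiander's condition.

(d) For $\mathcal F=\mathcal B=\{f\}$ we have $H\equiv1$, $\mathcal B^*=\{f,0\}$ and $r_k\le2^{-k}\|\mathbb E_0S_{2^k}(f)\|_2$. By subadditivity, (1) is equivalent to $\sum_k2^{-k/2}\|\mathbb E_0S_{2^k}(f)\|_2<\infty$; see [15]. In view of (3), it therefore implies (2).

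To state the finite-sample bound, let
$$
\psi_n(x):=\sqrt n\,\log\big(1+\sqrt{x/n}\big),\qquad J_n(\sigma):=\int_0^\sigma\psi_n\big(H(s)L(s)\big)\,ds .
$$
The function $\psi_n(x)$ increases in $n$ and in $x$, and $\frac12\sqrt{n\wedge x}\le\psi_n(x)\le\sqrt x$.

**Theorem 2.3.**

(i) *Under Assumption 2.1, for every $n\ge1$,*
$$
\mathbb E^*\sup_{f\in\mathcal F}|Z_n(f)|\le C\,J_n(\|\Phi\|_2).
$$

(ii) *If also (2) holds, then $Z_n$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centered Gaussian process $Z$ with covariance $\lim_n\mathbb E[Z_n(f)Z_n(f')]$. Almost all paths of $Z$ are uniformly continuous with respect to $\|\cdot\|_2$.*

(iii) *Conversely, let $\bar H,\bar L:(0,1]\to[1,\infty)$ be any nonincreasing functions. There are $(X_i)$, $\mathcal F$ and $\mathcal B$ satisfying Assumption 2.1, with $\Phi\equiv1$, $H\le\bar H$ and $L\le\bar L$, such that for every $n\ge1$,*
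$$
\mathbb P\Big[\sup_{f\in\mathcal F}|Z_n(f)|\ge c\int_0^1\sqrt{n\wedge\bar H(s)\bar L(s)}\;ds\Big]\ge c .
$$
*In particular, this class is not Donsker if $\int_0^1\sqrt{\bar H(s)\bar L(s)}\,ds=\infty$.*

*Proof.* Part (iii) is proved in Section 5. We derive (i) and (ii) from Lemma 4.1 below.

For $\sigma>0$, fix a list of $N(\sigma)$ brackets of size at most $\sigma$ that cover $\mathcal F$. Let $\pi_\sigma f$ be the lower endpoint of the first one containing $f$. When $n$ is a power of two, Lemma 4.1 gives
$$
\mathbb E^*\sup_{f\in\mathcal F}|Z_n(f-\pi_\sigma f)|\le CJ_n(\sigma)+2\sqrt n\,P\Big(2\Phi-\sigma\sqrt{\frac{n}{2H(\sigma)L(\sigma)}}\Big)_+ . \tag{4}
$$
It also gives
$$
\mathbb E\max_{v\in\mathcal C}|Z_n(v)|\le CJ_n(\sigma) \tag{5}
$$
for every $\mathcal C\subset\mathcal B\cup(\mathcal F-\mathcal F)$ with $|\mathcal C|\le N(\sigma)$ and $\|\max_{v\in\mathcal C}|v|\|_2\le\sigma$.

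For general $n$, cut $\{1,\dots,n\}$ into blocks according to the binary expansion of $n$. The proof of (4) uses majorants that are measurable functions of the observations, so stationarity applies to each block. Thus bounds $b_\nu$ for the sample sizes $2^\nu$ yield, for sample size $n$, the bound
$$
\sum_{2^\nu\le n}(2^\nu/n)^{1/2}\,b_\nu . \tag{6}
$$
The weights in (6) sum to at most $4$, and each of them tends to zero as $n\to\infty$.

For (i), take $\sigma=\|\Phi\|_2$. Since $P(2\Phi-a)_+\le(2\sigma)\wedge(\sigma^2/a)$, the last term of (4) is at most $C\sigma\sqrt{n\wedge H(\sigma)L(\sigma)}\le CJ_n(\sigma)$. Now apply (5) to $\mathcal C=\{\pi_\sigma f:f\in\mathcal F\}$ and use (6).

For (ii), note that the last term of (4) tends to zero for fixed $\sigma$, because $\Phi\in L^2(P)$. By (6),
$$
\limsup_{n\to\infty}\mathbb E^*\sup_{f\in\mathcal F}|Z_n(f-\pi_\sigma f)|\le C\int_0^\sigma\sqrt{H(s)L(s)}\,ds , \tag{7}
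$$
and the right-hand side vanishes as $\sigma\downarrow0$.

Next, (2) and (3) give $\sum_j2^{j/2}r_j<\infty$. Every $f\in\mathcal F$ is an $L^2(P)$-limit of elements of $\mathcal B$, and so
$$
\|\mathbb E_0S_{2^k}(f)\|_2\le\|f\|_2+\sum_{j<k}2^jr_j,\qquad\|\mathbb E_0S_n(f)\|_2\le\sum_{2^k\le n}\|\mathbb E_0S_{2^k}(f)\|_2 . \tag{8}
$$
Hence (1) holds for every linear combination $v$ of elements of $\mathcal F$. By [13] and [15, Theorem 1.1], ergodicity and (1) imply that $\mathbb E[Z_n(v)^2]$ converges and that $Z_n(v)$ is asymptotically centered normal with the limiting variance. So the finite-dimensional distributions converge. Since $\pi_\sigma$ takes finitely many values, (7) and [19, Theorems 1.5.4 and 1.5.6] give weak convergence to a tight Gaussian process $Z$.

Finally, apply (5) to $\mathcal C=\{f-f'\}$ and let $n\to\infty$. This gives $\mathbb E|Z(f)-Z(f')|\le C\int_0^\sigma\sqrt{HL}\,ds$ whenever $\|f-f'\|_2\le\sigma$. A tight Gaussian process has uniformly continuous paths for its own standard deviation semimetric [19, Example 1.5.10], so the last claim of (ii) follows. ∎

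**Remark 2.4.** Parts (i) and (iii) determine the worst-case rate for polynomial profiles, long memory included. Let $\bar H(s)=s^{-a}$ and $\bar L(s)=s^{-b}$ with $a,b\ge0$, and let $\|\Phi\|_2\le1$. The largest possible value of $\mathbb E^*\sup_f|Z_n(f)|$ then has order
$$
1\quad\text{if }a+b<2,\qquad\log n\quad\text{if }a+b=2,\qquad n^{\frac12-\frac1{a+b}}\quad\text{if }a+b>2 .
$$
Exactness always refers to all sequences and classes with the given $\bar H$ and $\bar L$. Further structure can permit weaker conditions. In particular, Theorem 2.3 does not supersede the results of [7, 11] for mixing sequences.

The theorem yields a CLT for V-statistics with unbounded, possibly discontinuous kernels on a general state space.

**Corollary 2.5.** *Let the $X_i$ take values in a Polish space. Let $g$ be a symmetric Borel kernel, and let $w\ge1$ be a Borel function with $Pw<\infty$. Suppose that the class of functions $f_y:=g(\cdot,y)/w(y)$ satisfies Assumption 2.1 and (2). Put $g_1:=\int g(\cdot,y)\,dP(y)$. Then $\sqrt n\,(U(P_n)-U(P))$ is asymptotically centered normal with variance $4\lim_n\mathbb E[Z_n(g_1)^2]$.*

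*Proof.* Since $|g(x,y)|\le\Phi(x)w(y)$, all integrals below exist, and
$$
\sqrt n\,\big(U(P_n)-U(P)\big)=2Z_n(g_1)+\int Z_n(f_y)\,w(y)\,d(P_n-P)(y).
$$
By (8) and Minkowski's inequality, $g_1$ satisfies (1). It remains to show that the last integral tends to zero in probability.

Replacing $f_y$ by $\pi_\sigma f_y$ changes the integral by at most $(P_nw+Pw)\sup_f|Z_n(f-\pi_\sigma f)|$. By (7), this is negligible as $n\to\infty$ and then $\sigma\downarrow0$. After the replacement, the integral is a finite sum of terms $Z_n(l)\,(P_n-P)(w\mathbf 1_{A_l})$, where $A_l:=\{y:\pi_\sigma f_y=l\}$. The sets $A_l$ are Boolean combinations of analytic sets, hence universally measurable. In each term the first factor is bounded in probability, because (8) also holds for $l\in\mathcal B$. The second factor tends to zero by the ergodic theorem. ∎

If $\mathbb E|g(X_1,X_1)|<\infty$, the corresponding U-statistic has the same limit; see [2, Remark 2.5].

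## 3. Examples

Throughout this section, $(X_i)$ is strictly stationary and ergodic.

### 3.1. Weighted empirical processes

Let the $X_i$ be real-valued, with continuous distribution function $F$ and empirical distribution function $\hat F_n$. Using regular conditional distributions, define
$$
G_n(t):=\mathbb E_0\mathbf 1\{X_n\le t\}-F(t),\qquad b(n):=\Big\|\sup_t|G_n(t)|\Big\|_2,\qquad\alpha_1(n):=\sup_t\mathbb E|G_n(t)| .
$$
Both sequences are nonincreasing. The coefficient $\alpha_1$ is the one-point $\alpha$-dependence coefficient; see [8, 17]. It is at most twice the strong mixing coefficient, and it decays for many sequences that are not mixing.

If $G_n(t_0)=x>0$, then $1-F(t_0)\ge x$, and $G_n(t)\ge x-(F(t)-F(t_0))$ for $t\ge t_0$. Hence $\int|G_n|\,dF\ge x^2/2$. Negative values are treated symmetrically. This familiar comparison of distances (cf. [8]) gives
$$
b(n)^2\le2\alpha_1(n). \tag{9}
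$$

**Example 3.1 (One-point dependence coefficients).** Let $\lambda\ge0$ and $\phi(x):=(1+|x|)^\lambda$, and assume $P\phi^2<\infty$. Put $Q(u):=\inf\{x\ge0:\mathbb P[\phi(X_0)>x]\le u\}$. We claim that if
$$
\sum_{n\ge2}\Big(\frac{\log n}{n}\int_0^{b(n)^2}Q(u)^2\,du\Big)^{1/2}<\infty , \tag{10}
$$
then $\phi\sqrt n(\hat F_n-F)$ converges weakly in the sup-norm to a continuous centered Gaussian process. By (9), it suffices to check (10) with $\alpha_1(n)$ in place of $b(n)^2$.

To prove the claim, let $f_t:=\phi(t)\mathbf 1_{(-\infty,t]}$ for $t<0$ and $f_t:=1-\phi(t)\mathbf 1_{(t,\infty)}$ for $t\ge0$. Then $Z_n(f_t)=\phi(t)\sqrt n(\hat F_n-F)(t)$. The map $t\mapsto f_t$ extends to a continuous map from $[-\infty,\infty]$ to $L^2(P)$.

We first bound the entropy. For $0\le x\le t\le y\le\infty$, the function $\phi(t)\mathbf 1_{(t,\infty)}$ lies between
$$
l:=(\phi\wedge\phi(x))\mathbf 1_{(y,\infty)}\qquad\text{and}\qquad u:=(\phi\wedge\phi(y))\mathbf 1_{(x,\infty)} .
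$$
Moreover, $P(u-l)^2\le P(u^2-l^2)\le\Lambda(y)-\Lambda(x)$, where $\Lambda(t):=P\phi^2\mathbf 1_{(0,t]}+P(\phi\wedge\phi(t))^2$ is continuous, nondecreasing and bounded. We use the brackets $[1-u,1-l]$, and their analogues for $t<0$, along dyadic grids in the values of $\Lambda$. This gives $\Phi=\phi$ and $H(s)\le C\log(e/s)$ for $s\le1$.

We next bound the memory. Every $h\in\mathcal B^*$ satisfies $|h|\le2\phi$, and $h\mathbf 1\{\phi\le a\}$ has total variation at most $Ca$. Integration by parts therefore gives
$$
\Big\|\sup_{h\in\mathcal B^*}|\mathbb E_0h(X_n)-Ph|\Big\|_2\le Ca\,b(n)+4\|\phi\mathbf 1\{\phi>a\}\|_2 .
$$
Take $a=Q(b(n)^2)$, or let $a\to\infty$ if $b(n)=0$. We obtain $r_k^2\le C\int_0^{b(2^k)^2}Q(u)^2\,du$, so (10) implies $\sum_k\sqrt k\,2^{k/2}r_k<\infty$. Since
$$
\int_0^{r_k\wedge1}\sqrt{\log(e/s)}\,ds\le C\sqrt{k+1}\,(r_k+2^{-k}),
$$
condition (2) follows from (3). Theorem 2.3(ii) proves the claim.

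In particular, (10) holds if
$$
\alpha_1(n)=O(n^{-\theta})\ \text{ for some }\theta>1,\qquad\mathbb E|X_0|^\gamma<\infty\ \text{ for some }\gamma>\frac{2\theta\lambda}{\theta-1}. \tag{11}
$$
The convergence just proved is Assumption 2.1(e) of [2]. Hence [2, Theorem 2.3] gives asymptotic normality of the V-statistic for every kernel satisfying the other assumptions made there. For the sample variance, a moment of order $\gamma>4\theta/(\theta-1)$ suffices.

Example 3.5 of [2] uses the moment condition in (11) together with strong mixing and $\theta>1+\sqrt2$. Here neither is needed. For $\lambda=0$, (11) weakens the condition $\beta_2(n)=O(n^{-1-\varepsilon})$ of [6], since $\alpha_1\le\beta_2$. For regularly varying $\alpha_1$ and $Q$, condition (10) with $\alpha_1(n)$ in place of $b(n)^2$ is within logarithmic factors of $\sum_n\int_0^{\alpha_1(n)}Q(u)^2\,du<\infty$. With strong mixing coefficients, the latter is the optimal condition of [10] for the CLT for the single function $\phi$.

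For $\lambda=0$, condition (10) reads $\sum_k\sqrt k\,2^{k/2}b(2^k)<\infty$. The next example shows that the entropy factor $\sqrt k$ is needed even for the ordinary empirical distribution function.

**Example 3.2 (The logarithm cannot be reduced).** Let $c_k>0$ tend to zero. We construct a sequence with uniform marginals such that
$$
\sum_kc_k\sqrt k\,2^{k/2}b(2^k)<\infty\qquad\text{and}\qquad\sqrt n\,\|\hat F_n-F\|_\infty\to\infty\ \text{ in probability}.
$$
The choice $c_k=k^{-1/2}$ shows that the literal sup-norm version of (1) does not imply Donsker's theorem.

For $j\ge1$, let $\ell_j$ be a large integer and $w_j:=j/\sqrt{\ell_j\log\ell_j}$. Place $\lceil\ell_j^{1/3}\rceil$ disjoint cells $I=(x_I,x_I+w_j)$ in $(2^{-j},2^{1-j})$. To each cell attach a stationary Markov chain $V^I$, uniform on $(0,1)$, which at each step is resampled with probability $1/\ell_j$ and otherwise stays put. Let $(U_i)$ be i.i.d. uniform, and let all these sequences be independent. Put $X_i:=x_I+w_jV_i^I$ if $U_i$ lies in a cell $I$ of level $j$, and $X_i:=U_i$ if it lies in no cell. Then $X_i$ is uniform. The sequence is ergodic, being a factor of a product of mixing sequences.

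Given the family $V$ of all chains, the $X_i$ are independent. For $t=x_I+uw_j$ with $0<u<1$,
$$
\mathbb P[X_i\le t\mid V]-t=w_j\big(\mathbf 1\{V_i^I\le u\}-u\big),
$$
and this difference vanishes outside the cells. Hence $b(n)\le\sum_jw_je^{-n/\ell_j}$. As $\ell\to\infty$, we have $\sum_kc_k\sqrt k\,2^{k/2}e^{-2^k/\ell}=o(\sqrt{\ell\log\ell})$. So level $j$ contributes at most $2^{-j}$ to the series if $\ell_j$ is large enough.

At the midpoints of the cells of level $j$, the conditional means of $\sqrt n(\hat F_n-F)$ given $V$ converge in law to independent centered normal variables. Their variance is $w_j^2(2\ell_j-1)/4\ge j^2/(4\log\ell_j)$. For large $\ell_j$, the maximum of these normal variables exceeds $j/4$ with probability at least $1-1/j$. The midpoint with the largest conditional mean is determined by $V$, and the conditional variance there is at most $1/4$. By Chebyshev's inequality,
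$$
\liminf_{n\to\infty}\mathbb P\big[\sqrt n\,\|\hat F_n-F\|_\infty>j/8\big]\ge1-1/j-16/j^2\qquad\text{for every }j .
$$

### 3.2. Larger classes

Let $X_i=\Psi(\varepsilon_i,\varepsilon_{i-1},\dots)\in[0,1]^d$ with i.i.d. innovations $\varepsilon_i$. Let $X_n'$ be obtained from $X_n$ by replacing the $\varepsilon_j$, $j\le0$, with independent copies. Assume that $(\mathbb E|X_n-X_n'|^p)^{1/p}=O(n^{-\theta})$ for some $p\ge1$ and $\theta>0$. By Remark 2.2(b), we may take $\mathbb E_0$ with respect to $\sigma(\varepsilon_j:j\le0)$. Then $Ph=\mathbb E_0h(X_n')$.

**Example 3.3 (Sets).** Suppose that $\mathcal B$ consists of indicators of sets $A$ with $P[\operatorname{dist}(\cdot,\partial A)\le x]\le Kx$ for all $x>0$. Put $W_n:=(\mathbb E_0|X_n-X_n'|^p)^{1/p}$. Each $h\in\mathcal B^*$ takes values in $[0,1]$ and is a function of at most two such indicators. Thus
$$
|\mathbb E_0h(X_n)-Ph|\le2Kx+(W_n/x)^p\qquad\text{for all }x>0 .
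$$
The choice $x=W_n^{p/(p+1)}$ and Jensen's inequality give $r_k=O(2^{-k\theta p/(p+1)})$. If $H(s)=O(s^{-a})$, the class is therefore Donsker as soon as
$$
a+\frac{p+1}{p\,\theta}<2 .
$$

Suppose now that $P$ has a bounded density. The convex subsets of the unit square can be bracketed by convex sets with $a=1$; see [19, Corollary 2.7.9] and its proof. They form a Donsker class if $\theta>(p+1)/p$. Balls of a fixed radius $\rho$ can be bracketed by polynomially many balls in any dimension. So Corollary 2.5 applies to the correlation integral, whose kernel is $\mathbf 1\{|x-y|\le\rho\}$, if $\theta>(p+1)/(2p)$. In contrast to [16, 20], no regularity of conditional distributions is assumed, and the innovations may be discrete.

**Example 3.4 (Smooth functions).** Let $\mathcal F$ be a ball of the Hölder space $C^\gamma([0,1]^d)$ with $\gamma\ge1$, and let $p=2$. Take for $\mathcal B$ the elements of sup-norm nets of $\mathcal F$, shifted by constants. Then $H(s)=O(s^{-d/\gamma})$ by [19, Theorem 2.7.1]. The class $\mathcal B^*$ is uniformly Lipschitz, so $r_k=O(2^{-k\theta})$. Hence $\mathcal F$ is Donsker if $d/\gamma+1/\theta<2$.

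## 4. Chaining in time and space

We first identify the functions that are controlled by the coefficients $r_k$. Let $\mathcal V$ be the set of all $v\in L^2(P)$ such that
$$
\Big|\,2^{-k}\sum_{i=2^k+1}^{2^{k+1}}\mathbb E_0v(X_i)-Pv\,\Big|\le16\,\xi_k\qquad\text{a.s. for every }k\ge0 .
$$
This set is convex, symmetric and closed in $L^2(P)$, and it contains $16\mathcal B^*$. It therefore contains $\mathcal B$ and $\mathcal F-\mathcal F$.

Let $a>0$ and $b\ge0$, and let $\varphi$ be either $T_a$ or $x\mapsto a\wedge(x-b)_+$. Then
$$
\varphi(u-u')\in\mathcal V\qquad\text{and}\qquad\varphi(u-u')^2/a\in\mathcal V\qquad\text{for all }u,u'\in\mathcal B. \tag{12}
$$
Indeed, each of the functions $\chi=\varphi$ and $\chi=\varphi^2/a$ vanishes at $0$ and has a compactly supported derivative of total variation at most $8$. Hence
$$
\chi(x)=\int_{[0,\infty)}(x-t)_+\,\mu_1(dt)+\int_{[0,\infty)}(-x-t)_+\,\mu_2(dt)
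$$
for signed measures $\mu_1,\mu_2$ whose total variations sum to at most $16$.

**Lemma 4.1.** *Under Assumption 2.1, inequalities (4) and (5) hold for every $\sigma>0$ and every $n=2^\nu$.*

*Proof.* Steps 1 and 2 treat finite classes. Step 3 selects the scales, and Steps 4 and 5 prove (4) and (5).

*Step 1 (long time scales).* For $0\le k\le\nu$, put
$$
B_{k,j}(v):=\sum_{i=j2^k+1}^{(j+1)2^k}\big(v(X_i)-Pv\big),\qquad A_k(v):=\sum_{j=0}^{2^{\nu-k}-1}\mathbb E_{(j-1)2^k}B_{k,j}(v).
$$
Let $K,m\ge0$ be integers with $K+m\le\nu$, and let $\mathcal C\subset\mathcal V$ satisfy $\log(2|\mathcal C|)\le3\cdot2^m$. We show that
$$
n^{-1/2}\,\mathbb E\max_{v\in\mathcal C}|A_K(v)|\le C\sum_{k=K}^{\nu-m}2^{(k+m)/2}r_k . \tag{13}
$$

For $k<\nu$, let $Y_j(v):=\mathbb E_{(2j-1)2^k}B_{k,2j}(v)+\mathbb E_{2j2^k}B_{k,2j+1}(v)$. By the tower property,
$$
A_k(v)-A_{k+1}(v)=\sum_{j=0}^{2^{\nu-k-1}-1}\big(Y_j(v)-\mathbb E_{(j-1)2^{k+1}}Y_j(v)\big).
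$$
Since $Y_j(v)$ is determined by the past at time $j2^{k+1}$, the summands are martingale differences. Stationarity and the definition of $\mathcal V$ give $\|\max_v|Y_j(v)|\|_2\le32\cdot2^kr_k$. By Lemma A.1(a),
$$
\mathbb E\max_{v\in\mathcal C}|A_k(v)-A_{k+1}(v)|\le C\big(2^m\,2^{\nu-k}\,4^kr_k^2\big)^{1/2}=C\sqrt n\,2^{(k+m)/2}r_k .
$$
We sum this over $K\le k<\nu-m$. For the remaining term, the triangle inequality gives $\mathbb E\max_v|A_{\nu-m}(v)|\le16\,n\,r_{\nu-m}$. This proves (13).

*Step 2 (short time scales).* Keep the setting of Step 1, and put $q:=2^K$. Then
$$
S_n(v)-A_K(v)=\sum_{j=0}^{n/q-1}d_j(v),\qquad d_j(v):=\sum_{i=jq+1}^{(j+1)q}\big(v(X_i)-\mathbb E_{(j-1)q}v(X_i)\big). \tag{14}
$$
The terms with even $j$ form a martingale difference sequence, and so do those with odd $j$.

Let $e>0$ and $a:=e\sqrt{n/2^{K+m}}$. Suppose in addition that $|v|\le a$, $\|v\|_2\le2e$ and $v^2/a\in\mathcal V$ for all $v\in\mathcal C$. Then $|d_j(v)|\le2qa$. By the Cauchy–Schwarz inequality,
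$$
\sum_j\mathbb E_{(j-1)q}\,d_j(v)^2\le q\big(nPv^2+A_K(v^2)\big)\le q\big(4ne^2+a\,|A_K(v^2/a)|\big).
$$
Applying Lemma A.1(b) to both martingales, we get
$$
\mathbb E\max_{v\in\mathcal C}|S_n(v)-A_K(v)|\le C\Big(qa2^m+\frac{ne^2}{a}+\mathbb E\max_{v\in\mathcal C}|A_K(v^2/a)|\Big).
$$
The first two terms in the parentheses both equal $\sqrt n\,2^{(K+m)/2}e$. We apply (13) to $\mathcal C$ and to $\{v^2/a:v\in\mathcal C\}$, and conclude that
$$
\mathbb E\max_{v\in\mathcal C}|Z_n(v)|\le C\Big(2^{(K+m)/2}e+\sum_{k=K}^{\nu-m}2^{(k+m)/2}r_k\Big). \tag{15}
$$

*Step 3 (choice of scales).* We move to a new scale each time the entropy doubles. Let $m_0\ge0$ be the smallest integer with $H(\sigma)\le2^{m_0}$. Put $\bar e_{m_0}:=\sigma$, and $\bar e_m:=\inf\{s>0:H(s)\le2^m\}$ for $m>m_0$. This sequence is nonincreasing, and $s<\bar e_m$ implies $2^m\le2H(s)$. With $r_{-1}:=\infty$, we claim that
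$$
\Sigma:=\sum_{\substack{m\ge m_0,\ k\ge0\\k+m\le\nu}}2^{(k+m)/2}\,(\bar e_m\wedge r_{k-1})\le CJ_n(\sigma). \tag{16}
$$

Write $\bar e_m\wedge r_{k-1}=\int_0^\sigma\mathbf 1\{s<\bar e_m,\ s<r_{k-1}\}\,ds$. For fixed $s$, the contributing pairs satisfy $m\le\lfloor\log_2(2H(s))\rfloor$ and $k\le\log_2L(s)$. Let $D$ be the sum of these two bounds, so that $2^D\le2H(s)L(s)$. At most $D-j+1$ contributing pairs have $k+m=j$. Their total weight is therefore at most
$$
\sum_{j=0}^{D\wedge\nu}(D-j+1)2^{j/2}\le C\,2^{(D\wedge\nu)/2}\big(1+(D-\nu)_+\big)\le C\psi_n\big(H(s)L(s)\big).
$$
Integration over $s$ proves (16).

*Step 4 (proof of (4)).* Fix $\eta>0$. For $m\ge m_0$, define
$$
e_m:=\sigma\wedge(\bar e_m+\eta),\qquad2^{K_m}:=L(e_m),\qquad a_m:=e_m\sqrt{n/2^{K_m+m}} .
$$
Then $H(e_m)\le2^m$, and the sequence $(a_m)$ is nonincreasing. Let $M$ be the first $m\ge m_0$ with $K_m+m>\nu$.

For $f\in\mathcal F$, let $l_m:=\pi_{e_m}f$, and let $\Delta_m$ be the upper endpoint minus the lower endpoint of the corresponding bracket. Put $y_m:=f-l_m$, so that $0\le y_m\le\Delta_m$. We use the telescoping identity
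$$
f-\pi_\sigma f=(y_{m_0}-a_{m_0})_++\sum_{m=m_0}^{M-1}w_m+(y_M\wedge a_M),\qquad w_m:=(y_m\wedge a_m)-(y_{m+1}\wedge a_{m+1}). \tag{17}
$$

The first term of (17) lies between $0$ and $(2\Phi-a_{m_0})_+$. Since $2^{m_0}\le2H(\sigma)$, its contribution is bounded by the last term of (4).

The last term of (17) lies between $0$ and $a_M\le e_M$, so it contributes at most $\sqrt n\,e_M$. For $s<\bar e_M$ we have $2H(s)L(s)\ge2^{M+K_M}>n$. Hence
$$
\sqrt n\,e_M\le CJ_n(\sigma)+\sqrt n\,\eta . \tag{18}
$$

Now let $m_0\le m<M$. We approximate $w_m$ by functions from a finite class. Put
$$
v_m:=T_{a_m}(l_{m+1}-l_m),\qquad v_m':=a_m\wedge(\Delta_m-a_m)_+,\qquad v_m'':=a_m\wedge(\Delta_{m+1}-a_{m+1})_+ .
$$
We have $|w_m|\le a_m$ and
$$
w_m=(l_{m+1}-l_m)-(y_m-a_m)_++(y_{m+1}-a_{m+1})_+ .
$$
The map $T_{a_m}$ is 1-Lipschitz and fixes $w_m$. Therefore $|w_m-v_m|$ is at most $(\Delta_m-a_m)_++(\Delta_{m+1}-a_{m+1})_+$. It is also at most $2a_m$. Thus $|w_m-v_m|\le2(v_m'+v_m'')$, and
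$$
|Z_n(w_m)|\le|Z_n(v_m)|+2|Z_n(v_m')|+2|Z_n(v_m'')|+4\sqrt n\,P(v_m'+v_m''). \tag{19}
$$

As $f$ varies, the functions $v_m,v_m',v_m''$ range over a class $\mathcal C_m$ with at most $3N(e_m)N(e_{m+1})$ elements. Hence $\log(2|\mathcal C_m|)\le3\cdot2^m$. These functions are bounded by $a_m$, and their $L^2(P)$-norms are at most $2e_m$. By (12), we may apply (15) with $K=K_m$ and $e=e_m$. Since $r_{K_m-1}>e_m$, and $r_k\le e_m\wedge r_{k-1}$ for $k\ge K_m$, this yields
$$
\mathbb E\max_{v\in\mathcal C_m}|Z_n(v)|\le C\,\Sigma_m,\qquad\Sigma_m:=\sum_{k=K_m}^{\nu-m}2^{(k+m)/2}(e_m\wedge r_{k-1}).
$$

For the means in (19), we have
$$
\sqrt n\,Pv_m'\le\sqrt n\,e_m^2/a_m=2^{(K_m+m)/2}e_m\le\Sigma_m .
$$
Likewise, $\sqrt n\,Pv_m''\le\Sigma_{m+1}$ if $m+1<M$. If $m+1=M$, we use $\sqrt n\,Pv_m''\le\sqrt n\,e_M$ instead.

Altogether, the terms of (17) after the first contribute at most $C\sum_{m=m_0}^{M-1}\Sigma_m+C\sqrt n\,e_M$. By (16) and (18), this is at most $CJ_n(\sigma)+C(\nu+1)^2\sqrt n\,\eta$. Letting $\eta\downarrow0$ proves (4).

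*Step 5 (proof of (5)).* Put $m:=m_0$ and $q=2^K:=L(\sigma)$. If $K+m>\nu$, then $2H(s)L(s)>n$ for $s\le\sigma$. In this case the trivial bound $2\sqrt n\,\sigma$ is at most $CJ_n(\sigma)$.

Otherwise, the differences in (14) satisfy $\|\max_v|d_j(v)|\|_2\le2q\sigma$. Lemma A.1(a) gives
$$
n^{-1/2}\,\mathbb E\max_{v\in\mathcal C}|S_n(v)-A_K(v)|\le C\,2^{(K+m)/2}\sigma .
$$
Both this bound and the right-hand side of (13) are at most $C\Sigma$. Now (5) follows from (16). ∎

## 5. Exactness of the entropy condition

This section proves Theorem 2.3(iii). At each accuracy $2^{-j}$, the class will contain moving averages of the longest permitted memory, in as many independent copies as the entropy permits. For a single function, a related optimality statement is [15, Theorem 1.2].

*Step 1 (construction).* For $j\ge0$, let $m(j):=\lfloor\log_2\bar H(2^{-j})\rfloor$, and let $\ell_j$ be the largest power of two not exceeding $\bar L(2^{-j})$. Both sequences are nondecreasing. Put $N_0:=1$ and $N_m:=2^{2^{m-1}-1}$ for $m\ge1$.

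Take independent standard normal variables $\varepsilon_i^{m,a}$ for $i\in\mathbb Z$, $m\ge0$ and $1\le a\le N_m$. The sequence $X_i:=(\varepsilon_{i-t}^{m,a})_{t\ge0,\,m,\,a}$ is stationary and ergodic. Define functions $z_{j,a}$ by
$$
z_{j,a}(X_i):=T_1\Big(\ell_j^{-1/2}\sum_{t=0}^{\ell_j-1}\varepsilon_{i-t}^{m(j),a}\Big).
$$
Let $\mathcal F$ consist of all functions
$$
f=\frac18\sum_{j\ge0}2^{-j}\,\tau_{m(j)}\,z_{j,a_{m(j)}},\qquad1\le a_m\le N_m,\quad\tau_m\in\{-1,1\},\quad\tau_0=1 .
$$
These functions are centered. Let $f^{(j)}$ be the partial sum up to index $j$, so that $|f-f^{(j)}|\le2^{-j}/8$. Let $\mathcal B$ consist of all functions $f^{(j)}\pm2^{-j}/8$. It is countable and bounded by $1$.

*Step 2 (entropy and memory).* Let $2^{-j-1}<s\le2^{-j}$. The brackets with endpoints $f^{(j)}\pm2^{-j}/8$ have size less than $s$. Their number is at most $\prod_{m=1}^{m(j)}2N_m=2^{2^{m(j)}-1}$. Hence $H(s)\le2^{m(j)}\le\bar H(s)$.

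Deleting the summands with index greater than $j$ changes an element of $\mathcal B^*$ by at most $2^{-j}/4$ in the sup-norm. The resulting function of $X_i$ is independent of the past at time $0$ whenever $i\ge\ell_j$. So $r_k\le2^{-j-1}<s$ for $2^k=\ell_j$, and $L(s)\le\ell_j\le\bar L(s)$.

*Step 3 (the mean of the supremum).* Put
$$
R_n:=\sup_{f\in\mathcal F}|Z_n(f)|,\qquad I_n:=\sum_{j\ge0}2^{-j}\sqrt{n\wedge2^{m(j)}\ell_j}.
$$
By monotonicity, $\int_0^1\sqrt{n\wedge\bar H\bar L}\,ds\le2I_n$. The variable $R_n$ is a uniform limit of finite maxima, hence measurable. It equals the supremum of $Z_n(f)$ when the sign $\tau_0$ is also left free. We show that $\mathbb ER_n\ge cI_n$.

Fix an integer $W\ge n$, and let $\zeta^{m,a}:=(2W)^{-1/2}\sum_{i=-W+1}^W\varepsilon_i^{m,a}$. Choose $a_m$ to maximize $|\zeta^{m,a}|$, and let $\tau_m$ be the sign of $\zeta^{m,a_m}$. The standard lower bound for Gaussian maxima gives $\mathbb P[|\zeta^{m,a_m}|\ge c2^{m/2}]\ge c$.

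For $1\le i\le n$ and fixed $a$, the argument of $T_1$ in $z_{j,a}(X_i)$ can be written as $\rho\,\zeta^{m(j),a}+\sqrt{1-\rho^2}\,\zeta'$. Here $\rho\ge0$ does not depend on $a$, and $\zeta'$ is standard normal and independent of all the variables $\zeta^{m,a}$. If $\ell_j\le W$, then $\rho=\sqrt{\ell_j/(2W)}$.

For $0\le\kappa\le1$, the function $x\mapsto\mathbb ET_1(x+\kappa\zeta')$ is odd and nondecreasing. Its derivative on $[0,1/2]$ is at least $\mathbb P[|\zeta'|<1/2]$, so the function is at least $c(1\wedge x)$ for $x\ge0$. We now condition on all the $\zeta^{m,a}$ and evaluate $Z_n$ at the chosen $f$. Every summand has nonnegative conditional mean, and we obtain
$$
\mathbb ER_n\ge c\sqrt n\sum_{j:\,\ell_j\le W}2^{-j}\Big(1\wedge\sqrt{2^{m(j)}\ell_j/W}\Big).
$$

With $W=n$, this accounts for the terms of $I_n$ with $\ell_j\le n$. If there is a first index $j_1$ with $\ell_{j_1}>n$, then $W=\ell_{j_1}$ gives $\mathbb ER_n\ge c\sqrt n\,2^{-j_1}$. This accounts for all remaining terms. Hence $\mathbb ER_n\ge cI_n$.

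*Step 4 (concentration).* The sum $Z_n(z_{j,a})$ involves $n$ windows of length $\ell_j$, and each innovation occurs in at most $n\wedge\ell_j$ of them. As a function of the innovations, it therefore has squared Lipschitz constant at most
$$
(n\ell_j)^{-1}(n\wedge\ell_j)\,n\ell_j=n\wedge\ell_j .
$$
Thus $R_n$ has Lipschitz constant at most $I_n$, and so do the finite maxima approximating it. The Gaussian Poincaré inequality gives $\operatorname{Var}R_n\le I_n^2$. By the Paley–Zygmund inequality and Step 3,
$$
\mathbb P\Big[R_n\ge\tfrac12\mathbb ER_n\Big]\ge\frac{(\mathbb ER_n)^2}{4\big((\mathbb ER_n)^2+I_n^2\big)}\ge c .
$$
This proves the inequality in (iii). If $\int_0^1\sqrt{\bar H\bar L}\,ds=\infty$, then $I_n\to\infty$ by monotone convergence. In that case $(R_n)$ is not bounded in probability, and $\mathcal F$ is not Donsker. ∎

## Appendix A. Maxima of finitely many martingales

The following bounds are known. They rest on exponential supermartingales of the kinds used in [9] and [12].

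**Lemma A.1.** *For each $v$ in a finite set $\mathcal C$, let $(d_j(v))$ be a finite sequence of square-integrable martingale differences with respect to a common filtration $(\mathcal H_j)$. Put $M(v):=\sum_jd_j(v)$, $V(v):=\sum_j\mathbb E[d_j(v)^2\mid\mathcal H_{j-1}]$ and $h:=\log(2|\mathcal C|)$.*

(a) *We have $\mathbb E\max_v|M(v)|\le2\big(h\sum_j\mathbb E\max_vd_j(v)^2\big)^{1/2}$.*

(b) *If $|d_j(v)|\le b$ for all $j$ and $v$, then $\mathbb E\max_v|M(v)|\le bh+b^{-1}\,\mathbb E\max_vV(v)$.*

*Proof.* Let $t>0$, and suppose that $\mathbb E\exp(\pm tM(v)-t^2R(v))\le1$ for all $v$ and both signs. Summing these inequalities and using Jensen's inequality gives
$$
\mathbb E\max_v|M(v)|\le h/t+t\,\mathbb E\max_vR(v). \tag{20}
$$

For (a), use the inequality $e^{x-x^2/2}\le1+x+x^2/2$, valid for all real $x$. By successive conditioning, the hypothesis of (20) holds for every $t$ with $R(v)=\frac12\big(\sum_jd_j(v)^2+V(v)\big)$. Since $\mathbb E\max_vR(v)\le\sum_j\mathbb E\max_vd_j(v)^2$, optimizing over $t$ proves (a).

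For (b), use $e^x\le1+x+x^2$ for $|x|\le1$. The hypothesis of (20) then holds with $t=1/b$ and $R=V$. ∎
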